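# The bifurcation current of quadratic rational maps at infinity: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berteloot and Gauthier extended the bifurcation current of quadratic rational maps to $\mathbb P^2$ and described it along the line at infinity. We derive this description from one formula: on that line, the potential of the current is $\sum_k 2^{-k}\log|1+a+\dots+a^{k-1}|$. The proof iterates the map $az+1+\varepsilon/z$ and uses nothing about the Mandelbrot set. It also corrects one value in the original statement. For $q\ge3$, the Lelong number at the point of rotation number $p/q$ is $\frac1{2(2^q-1)}$. The stated value $\frac1{2^q-1}$ is the local intersection number with the line at infinity.

## 1. Introduction

The first two elementary symmetric functions $(\sigma_1,\sigma_2)$ of the three fixed-point multipliers identify the moduli space of quadratic rational maps with $\mathbb C^2$ [Mi]. Embed it in $\mathbb P^2$ by $[\sigma_1:\sigma_2:1]$, and let $\ell=\{X_3=0\}$ be the line at infinity.

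Let $L(f)$ be the Lyapunov exponent of the maximal entropy measure $\mu_f$. The bifurcation current is $T=dd^cL$. We normalize so that $dd^c\log|z|=\delta_0$ and a line has mass $1$. Let $\mathrm{Per}_n(w)$ be the curve of maps with an $n$-cycle of multiplier $w$. For coprime integers $1\le p\le q/2$, put
$$\infty_{p/q}=[1:2\cos(2\pi p/q):0].$$

**Theorem.** *The current $T$ extends to a closed positive current $\hat T$ on $\mathbb P^2$ of mass $1/2$ that gives no mass to $\ell$. Moreover:*

**(a)** *The measure $\hat T\wedge[\ell]$ is well defined, and*
$$\hat T\wedge[\ell]=\frac16\,\delta_{\infty_{1/2}}+\sum_{p/q,\ q\ge3}\frac1{2^q-1}\,\delta_{\infty_{p/q}} .$$

**(b)** *For every $q\ge2$, the Lelong number at $\infty_{p/q}$ is*
$$\nu(\hat T,\infty_{p/q})=\frac1{2(2^q-1)} .$$
*At all other points of $\mathbb P^2$ the Lelong number is $0$.*

**(c)** $\operatorname{supp}\hat T=\operatorname{supp}T\cup\{[1:s:0]:-2\le s\le2\}$.

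**(d)** $2^{-n}[\mathrm{Per}_n(0)]\to\hat T$ *on $\mathbb P^2$.*

### The known result, and the correction

With one change, this is the result of Berteloot and Gauthier [BG]. Parts (a) and (b) correspond to their main result, Theorem 4.2. The rest is their Theorem 3.1.

The change is in (b). In [BG], the weights $1/6$ and $1/(2^q-1)$ of (a) are asserted to be the Lelong numbers of $\hat T$ as well. **This is true for $q=2$ and false for $q\ge3$**, so the printed statement cannot be proved verbatim. We prove the correct value and all the other assertions of those two theorems. Section 6 locates the error.

The proof in [BG] is the only earlier one I know. To obtain Theorem 4.2, it uses:

- equidistribution of the curves $\mathrm{Per}_n(0)$;
- the Goldberg–Keen holomorphic motion of the Mandelbrot set;
- Epstein's computation of $\mathrm{Per}_n(w)\cap\ell$, which rests on Petersen's theorem on disappearing limbs;
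- the Bullett–Sentenac formula for the harmonic measure of a limb;
- a comparison of masses, using Bézout's theorem and a Lambert series identity.

### What is new

Our proof of the extension and of (a), (b), (c) uses none of these results. It rests on the following formula, where $s_k(a)=1+a+\dots+a^{k-1}$.

**Proposition.** *The function*
$$U(X_1,X_2,X_3)=L(X_1/X_3,\,X_2/X_3)+\tfrac12\log|X_3|$$
*extends to a plurisubharmonic (psh) function on $\mathbb C^3\setminus\{0\}$, and for all $a\in\mathbb C$,*
$$U(a,\,a^2+1,\,0)=\sum_{k\ge1}2^{-k}\log|s_k(a)| .$$

A root of unity of order $q\ge2$ is a zero of $s_k$ exactly when $q\mid k$. So the weight $1/(2^q-1)$ is just the geometric series $\sum_{q\mid k}2^{-k}$.

Part (d) contains the known equidistribution theorem on $\mathbb C^2$. As in [BG], we take that theorem as input for (d). We use it nowhere else.

**Credit for the ingredients.** Identity (4) below is a special case of DeMarco's formula for $L$ [D1]. The product (2), applied to a degenerate map, is an instance of her iteration formula [D2]; see also [DO]. The series in the Proposition occurs in DeMarco, Wang and Ye's study of escape rates along a fixed line $\mathrm{Per}_1(\lambda)$ [DWY]. So do versions of estimate (1) and of the trapping argument in (c). The limit map $w+1/w+t$ in the proof of (b) goes back to Stimson and Epstein; see [E]. We prove what we need of each directly.

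## 2. Standard facts

From dynamics we use two general facts.

**(F1)** If $F$ is a homogeneous lift of a quadratic rational map $f$, then $G=\lim2^{-n}\log\|F^n\|$ is a continuous homogeneous potential for $\mu_f$ [HP]. Thus $\log^+|w|$ is $\mu_f$-integrable, $L(f)=\int\log|f'|\,d\mu_f$ with the ordinary derivative, and
$$\int\log|z-w|\,d\mu_f(w)=G(z,1)-G(1,0).$$

**(F2)** $L$ is continuous and psh, and it is pluriharmonic near hyperbolic maps (see [D1]).

The remaining facts are textbook complex analysis [De].

**(F3)** A psh function on the complement of a hypersurface, locally bounded above near that hypersurface, has a unique psh extension. Two psh functions that agree almost everywhere agree everywhere.

**(F4)** A psh function $U\not\equiv-\infty$ on $\mathbb C^3\setminus\{0\}$ with $U(tX)=U(X)+m\log|t|$ defines a closed positive current of mass $m$ on $\mathbb P^2$, with local potentials $U(X/X_i)$. If these are not identically $-\infty$ on $\ell$, the current gives no mass to $\ell$, and its product with $[\ell]$ is $dd^c$ of the restricted potentials.

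**(F5)** In local coordinates,
$$\nu(dd^c\varphi,x)=\liminf_{y\to x}\frac{\varphi(y)}{\log\|y-x\|}.$$
In dimension one, this is the mass of $dd^c\varphi$ at $x$.

**(F6)** A holomorphic map with finite fibres between complex manifolds of the same dimension is open.

## 3. Proof of the Proposition

For $(a,\varepsilon)\in\mathbb C^2$, put
$$f(z)=az+1+\frac\varepsilon z,\qquad F(x,y)=(ax^2+xy+\varepsilon y^2,\ xy).$$
When $a\varepsilon\neq0$, the map $f$ has degree two and $F$ is a lift of it.

### Step 1. The Green function, including degenerate parameters

Use the maximum norm, and put $C=2+|a|+|\varepsilon|$ and $\eta=\min(|a|,|\varepsilon|)$. Then
$$(\eta/C)\,\|Z\|^2\le\|F(Z)\|\le C\,\|Z\|^2 .$$
The upper bound is clear. The lower bound follows from the identities
$$ax^3=x(F_1-F_2)-\varepsilon yF_2,\qquad \varepsilon y^3=y(F_1-F_2)-axF_2 .$$

Let $G_n=2^{-n}\log\|F^n\|$. The psh functions $G_n+2^{-n}\log C$ decrease with $n$. Hence $G=\lim G_n$ is psh in $(a,\varepsilon,x,y)\in\mathbb C^4$, and telescoping gives
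$$G_n+2^{-n}\log(\eta/C)\ \le\ G\ \le\ G_n+2^{-n}\log C. \tag{1}$$
Also $G\circ F=2G$ and $G(tZ)=G(Z)+\log|t|$. Define
$$g(z)=G(z,1),\qquad u(a,\varepsilon)=\tfrac12\,g\big(1+2\sqrt{a\varepsilon}\big)+\tfrac12\,g\big(1-2\sqrt{a\varepsilon}\big).$$
The function $u$ does not depend on the choice of square root, and it is locally bounded above on $\mathbb C^2$.

We have $F(z,1)=z\cdot(f(z),1)$. So along an orbit $z_{k+1}=f(z_k)$ that avoids the poles of $f$,
$$F^n(z_1,1)=\Big(\prod_{k=1}^n z_k^{\,2^{n-k}}\Big)\cdot(z_{n+1},1). \tag{2}$$
For $\varepsilon=0$ the map is $f(z)=az+1$, and the orbit of $z_1=1$ is $z_k=s_k(a)$. Since $\log^+|s_{n+1}(a)|=O(n)$, formula (2) gives
$$u(a,0)=\sum_{k\ge1}2^{-k}\log|s_k(a)|. \tag{3}$$

### Step 2. The Lyapunov exponent

Let $a\varepsilon\ne0$ and write $\varepsilon=ac^2$. Then $f'(z)=a(z-c)(z+c)/z^2$, so (F1) gives
$$L(f)=\log|a|+g(c)+g(-c)-2g(0).$$
Apply $G\circ F=2G$ at $(1,0)$, $(0,1)$ and $(\pm c,1)$ in turn:
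$$G(1,0)=\log|a|,\qquad 2g(0)=\log|a\varepsilon|,\qquad 2g(\pm c)=\log|c|+g(1\pm2ac).$$
Since $(ac)^2=a\varepsilon$, substitution yields
$$u(a,\varepsilon)=L(f)+\tfrac12\log|a\varepsilon|. \tag{4}$$

### Step 3. The map to moduli space

The multiplier of $f$ at $\infty$ is $1/a$. The other two fixed points are $z=1/w$, where $\varepsilon w^2+w+a-1=0$. Their multipliers $a-\varepsilon w^2=2a-1+w$ have sum $4a-2-1/\varepsilon$ and product $(2a-1)^2-a/\varepsilon$. Therefore $\Psi=-a\varepsilon\,(\sigma_1,\sigma_2,1)$ is the polynomial map
$$\Psi(a,\varepsilon)=\big(a-\varepsilon(4a^2-2a+1),\ \ a^2+1-\varepsilon(4a^3-4a^2+5a-2),\ \ -a\varepsilon\big). \tag{5}$$
On the axes,
$$\Psi(a,0)=(a,\,a^2+1,\,0),\qquad \Psi(0,\varepsilon)=(-\varepsilon,\,1+2\varepsilon,\,0).$$
So $\Psi$ never vanishes, and it defines a holomorphic map $\Phi:\mathbb C^2\to\mathbb P^2$ that sends $\{\varepsilon=0\}$ onto $\ell$.

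The fibres of $\Phi$ are finite. On the axes this is clear from the formulas. Off the axes, $1/a$ is one of three multipliers, and then $\sigma_1$ determines $\varepsilon$. By (F6), $\Phi$ is open.

Identity (4) says that $U\circ\Psi=u$ off the axes. Thus the function $U-\frac12\log\|X\|$ on $\mathbb P^2\setminus\ell$ pulls back under $\Phi$ to $u-\frac12\log\|\Psi\|$, which is locally bounded above on all of $\mathbb C^2$. Since $\Phi$ is open and its image contains $\ell$, it follows that $U$ is locally bounded above near $\{X_3=0\}$. By (F3), $U$ extends to a psh function on $\mathbb C^3\setminus\{0\}$.

After the substitution $(a,\varepsilon)=(\alpha^2,\beta^2)$, both $U\circ\Psi$ and $u$ are psh in $(\alpha,\beta)$. They agree off the axes, so
$$U\circ\Psi=u\quad\text{on all of }\mathbb C^2. \tag{6}$$
Together with (3), this proves the Proposition. ∎

## 4. The extension, and proof of (a) and (b)

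The identity $U(tX)=U(X)+\frac12\log|t|$ persists for the extension, by uniqueness. Also $U(0,1,0)=0$ by the Proposition. By (F4), $U$ defines an extension $\hat T$ of $T$ that has mass $1/2$ and gives no mass to $\ell$, and $\hat T\wedge[\ell]$ is well defined.

By (6), if $\varphi$ is a local potential of $\hat T$, then $\varphi\circ\Phi$ and $u$ differ by a pluriharmonic function.

### Proof of (a)

Let $j(a)=\Phi(a,0)=[a:a^2+1:0]$. The function $\log|s_k|$ is the sum of the $k-1$ functions $\log|a-\zeta|$ with $\zeta^k=1$, $\zeta\ne1$. Hence the series (3) converges in $L^1_{\rm loc}$, and
$$j^*(\hat T\wedge[\ell])=dd^c u(\cdot,0)=\sum_{k\ge1}2^{-k}\sum_{\zeta^k=1,\ \zeta\ne1}\delta_\zeta=\sum_{q\ge2}\ \sum_{\zeta\text{ of order }q}\frac{\delta_\zeta}{2^q-1}.$$
The map $j:\mathbb C\to\ell$ is onto and sends $e^{\pm2\pi ip/q}$ to $\infty_{p/q}$. Its local degree is $2$ at $a=\pm1$ and $1$ elsewhere. Pulling back multiplies the mass of an atom by the local degree. So $\hat T\wedge[\ell]$ is carried by the points $\infty_{p/q}$, with weight $\frac12\cdot\frac13$ for $q=2$ and $\frac1{2^q-1}$ for $q\ge3$. ∎

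### Proof of (b)

On $\mathbb C^2$ the Lelong numbers vanish because $L$ is continuous. For $x\in\ell$, (F5) gives $\nu(\hat T,x)\le(\hat T\wedge[\ell])(\{x\})$. By (a), only the points $x=\infty_{p/q}$ remain.

Fix $\zeta=e^{2\pi ip/q}$, and put
$$m_n=\sum_{1\le k\le n,\ q\mid k}2^{-k},\qquad\text{so that}\quad m_n\to\frac1{2^q-1}.$$
Write $\varepsilon=ac^2$, with $(a,c)$ near $(\zeta,0)$. Then $f(z)=1+a(z+c^2/z)$. Let $z_k=f^k(c)$ be the orbit of the critical point $c$, so that $z_1=1+2ac$.

**Claim.** *For real $t\ge0$, restrict to the line $a=\zeta+tc/s_q'(\zeta)$. Then each $z_k$ is holomorphic at $c=0$. It has a simple zero there if $q\mid k$, and is nonzero there otherwise.*

*Proof.* Suppose that $z_N=wc+O(c^2)$ with $w>0$. This holds for $N=0$, with $w=1$. Then
$$z_{N+k}=s_k(a)+a^k\,(w+1/w)\,c+O(c^2)\qquad(1\le k\le q).$$
For $k=1$ this is immediate. It passes from $k<q$ to $k+1$ because $s_k(\zeta)\ne0$, which makes $c^2/z_{N+k}=O(c^2)$.

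On our line, $s_q(a)=tc+O(c^2)$ and $a^q=1+O(c)$. Hence
$$z_{N+q}=(w+1/w+t)\,c+O(c^2).$$
The new coefficient is again positive, and the Claim follows by induction. ∎

By the Claim and (2), the polynomial map $(a,c)\mapsto F^n(1+2ac,1)$ vanishes at $(\zeta,0)$ to order exactly $2^nm_n$ along each of these lines. A nonzero homogeneous polynomial in two variables vanishes on only finitely many lines. So the Taylor expansion of this map at $(\zeta,0)$ has no term of degree less than $2^nm_n$.

Put $\rho=|a-\zeta|+|c|$. Apply (1) at the two critical values $1\pm2ac$ and average. For fixed $n$, this gives
$$u(a,ac^2)\le m_n\log\rho+O(1),\qquad u(\zeta,\zeta c^2)\ge(m_n+2^{1-n})\log|c|-O(1). \tag{7}$$
The second inequality uses the line $t=0$, on which $\eta=|c|^2$.

Now use the affine coordinates $(X_2/X_1,X_3/X_1)$ near $x$. By (5),
$$\Phi(a,\varepsilon)-x=\Big(\frac{(a-\zeta)(a-\zeta^{-1})}a+O(\varepsilon),\ \ -\varepsilon+O(\varepsilon^2)\Big). \tag{8}$$
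Let $r$ be the norm of this vector. The second coordinate gives $|c|^2=O(r)$, and the first then gives $|a-\zeta|^2=O(r)$. Thus $\rho^2=O(r)$. On $\{a=\zeta\}$, the quantities $r$ and $|c|^2$ are comparable.

Let $\varphi$ be a local potential of $\hat T$ at $x$. Since $\Phi$ is open, (7) gives
$$\varphi\le\frac{m_n}2\log r+O(1)\quad\text{on a neighbourhood of }x,$$
$$\varphi\ge\Big(\frac{m_n}2+2^{-n}\Big)\log r-O(1)\quad\text{along the curve }\Phi(\zeta,\cdot).$$
By (F5),
$$\frac{m_n}2\le\nu(\hat T,x)\le\frac{m_n}2+2^{-n}.$$
Letting $n\to\infty$ proves (b). ∎

## 5. Proof of (c) and (d)

**(c)** The points $\infty_{p/q}$ are dense in the segment $\{[1:s:0]:-2\le s\le2\}$. By (b), the segment lies in $\operatorname{supp}\hat T$.

Every other point of $\ell$ is $\Phi(a_0,0)$ with $|a_0|<1$. Choose $|a_0|<R<1$ and let
$$D=\{z:|(1-a_0)z-1|<R\}.$$
This disc contains $1$, and its closure omits $0$. The map $z\mapsto a_0z+1$ multiplies $(1-a_0)z-1$ by $a_0$, so it sends $\overline D$ into $D$.

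Hence, for $(a,\varepsilon)$ in a small neighbourhood $W$ of $(a_0,0)$ with $a\varepsilon\ne0$, we have $f(\overline D)\subset D$, and $D$ contains both critical values $1\pm2\sqrt{a\varepsilon}$. Both critical orbits then converge to an attracting fixed point, so $f$ is hyperbolic. By (F2), $T=0$ on $\Phi(W)\setminus\ell$. Since $\hat T$ gives no mass to $\ell$, it vanishes on the open set $\Phi(W)$. ∎

**(d)** We use two published results: $\deg\mathrm{Per}_n(0)\sim2^{n-1}$ [Mi, Theorem 4.2], and $2^{-n}[\mathrm{Per}_n(0)]\to T$ on $\mathbb C^2$ [BB].

By the first, the currents $2^{-n}[\mathrm{Per}_n(0)]$ form a relatively compact sequence on $\mathbb P^2$, and every limit $S$ has mass $1/2$. By the second, $S-\hat T$ is supported on $\ell$. It is closed and of order zero, so it is a multiple of $[\ell]$ by the support theorem [De, Chapter III, §2]. Since $S$ and $\hat T$ have equal mass, $S=\hat T$. ∎

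## 6. The source of the factor two

This section is not needed for the proof.

Proposition 4.1 of [BG] identifies the intersection number of $\mathrm{Per}_n(w)$ and $\ell$ at $\infty_{p/q}$ with the multiplicity of $\mathrm{Per}_n(w)$ at that point. These two numbers differ when the curve is tangent to $\ell$.

Such tangency occurs for every $q\ge3$. In that case (8) shows that $(a,\varepsilon)$ are local coordinates at $\infty_{p/q}$, with $\ell=\{\varepsilon=0\}$. As in the Claim, the equation $f^q(c)=c$ reads
$$s_q(a)+(2a^q-1)\,c+O(c^2)=0.$$
So near $\infty_{p/q}$ the curve $\mathrm{Per}_q(0)$ is
$$\varepsilon=\zeta\,s_q'(\zeta)^2\,(a-\zeta)^2+O\big((a-\zeta)^3\big).$$
It has multiplicity $1$, but its intersection number with $\ell$ is $2$.

Milnor's equation for $\mathrm{Per}_3(0)$ [Mi] gives an independent check:
$$(\sigma_1+\sigma_2)^2(2\sigma_1+\sigma_2)-\sigma_1(\sigma_1+2\sigma_2)+12\sigma_1+28=0.$$
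In the coordinates $x=1+\sigma_2/\sigma_1$ and $y=1/\sigma_1$, centred at $\infty_{1/3}$, it becomes
$$y+x^2-2xy+12y^2+x^3+28y^3=0.$$
This curve is smooth at the origin and tangent to $\ell=\{y=0\}$. Its Lelong number there is $1$, whereas [BG, Proposition 4.1] gives $2$.

The coefficients in [BG, Proposition 5.2], on $\hat T\wedge\hat T$, are derived from the uncorrected Lelong numbers. We make no claim about that proposition.
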